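\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zi}{\mathbb Z[i]}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\title{Behrend-Type Constructions for Large Planar Sets\\
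with No Similar Copy of a Given Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_\Delta(n)$ denote the maximum number of points of the $n\times n$ grid
that span no similar copy of a triangle $\Delta$. We show that
$F_\Delta(n)\ge n^{2-4e\tan\theta-o(1)}$, where $\theta$ is the smallest angle
of $\Delta$. We also show that for every $\eps>0$ and all but finitely many
triangles $\Delta$ up to similarity, any $N$ points in the plane can be split
into $O_\eps(N^\eps)$ classes with no similar copy of $\Delta$. This follows
from a theorem on arbitrary abelian groups whose exponent is optimal up to a
constant factor. The case of the isosceles right triangle remains open.
\end{abstract}

\section{Introduction}

How many points of a grid can be selected without creating a prescribed
shape? For three equally spaced collinear points, the exponent has been known
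since the work of Salem and Spencer \cite{SalemSpencer} and Behrend
\cite{Behrend}: one can select $N^{1-o(1)}$ of the first $N$ integers, and
likewise $n^{2-o(1)}$ points of $\{0,1,\ldots,n-1\}^2$. Behrend's argument
rests on the fact that a sphere contains no three collinear points. A sphere
contains triangles of every other shape, so the argument breaks down as soon
as the forbidden triple is bent.

For a finite configuration $\Delta$ in the plane, let $F_\Delta(n)$ be the
largest size of a subset of $\{0,1,\ldots,n-1\}^2$ with no similar copy of
$\Delta$, mirror images included. The case studied most is that of the
isosceles right triangle, for which we write $F(n)$. K\'arolyi and Solymosi
\cite{KarolyiSolymosi} proved $F(n)\gg n^{1.317}$ by peeling an alphabet of
Gaussian digits, and Korsky \cite{Korsky} raised the exponent to $1.365$.
The upper bounds of Pilatte \cite{Pilatte} and of Jaber, Liu, Lovett, Ostuni
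and Sawhney \cite{Corners} have the form $n^{2-o(1)}$. The basic question is
how close to $2$ the exponent of a noncollinear triangle can be.

We prove that it is close to $2$ for nearly every triangle, in two senses.
If $\Delta$ has smallest angle $\theta$, then
\[
  F_\Delta(n)\ge n^{2-4e\tan\theta-o(1)}
\]
(Theorem \ref{thm:thin-grid}). Regardless of angles, for every $\eps>0$ all
but finitely many planar configurations of at least three points satisfy
\[
  F_\Delta(n)\gg_\eps n^{2-\eps}
\]
(Theorem \ref{thm:main}). The implied constant does not depend on $\Delta$,
and the grid may be replaced by an arbitrary set of $n^2$ points. In
particular, $2$ is the only possible accumulation point of the exponents
$\liminf_n\log F_\Delta(n)/\log n$. We do not improve the bounds for $F(n)$
itself, and we do not decide whether any triangle has exponent below $2$.

The closest earlier idea is to pass to a modulus in which the relevant linear
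equation becomes convex. Ruzsa \cite[Theorem 7.5]{Ruzsa} used it to find
nonconvex equations whose solution-free sets have exponent close to $1$; see
also Hametner and Solymosi \cite{HametnerSolymosi}. Korsky's construction is
of the same kind. For a fixed lattice triangle whose smallest lattice copy has
diameter $H$, this method loses $O(1/\log H)$ in the exponent, so it can
already be used to approach $2$ on the grid. It works on one lattice at a
time, with constants that depend on the triangle. Our first bound replaces the
logarithmic loss by a polynomial one for thin triangles. Our second bound is
uniform in both the triangle and the point set, and holds for endomorphisms of
arbitrary abelian groups.

There are three ingredients. First, we obtain digits from a random
homomorphism to a torus, as in Green and Wolf's version \cite{GreenWolf} of
Behrend's construction. We apply it along an orbit, so that multiplication by
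the shape of the triangle shifts the digits. Second, when a triangle is bent,
Behrend's identity acquires an extra area term. The endpoints of the shortest
side can nearly cancel this term once they agree on a nearby centre, and a
random covering by balls makes them agree at small cost. Third, when the
shape satisfies no small polynomial equation, we treat it as a variable and
substitute real numbers for it. Each substitution flattens the triangle, and
interpolation combines the resulting estimates.

The next section introduces the digits and the covering. Section
\ref{sec:thin} deals with thin triangles, and Section \ref{sec:generic} with
generic ones. Logarithms without a subscript are natural.

\section{The ingredients of the constructions}

We identify the plane with $\CC$. A \emph{triangle} is any set of three
distinct points; if they are collinear, its smallest angle is $0$. A
\emph{shape} of a triangle is a number $\lambda$ for which the triangle is
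similar to $\{0,1,\lambda\}$.

\begin{definition}
Let $\lambda$ be an endomorphism of an abelian group $G$. A
\emph{$\lambda$-triple} is a solution $(a,b,c)$ of
\begin{equation}
\label{eq:triple}
  c-b=\lambda(a-b),\qquad a\ne b.
\end{equation}
For a finite set $X\subseteq G$, let $\chi_\lambda(X)$ be the least number of
colours in a colouring of $X$ with no monochromatic $\lambda$-triple. For
$X\subset\CC$ and a configuration $\Delta$, define $\chi_\Delta(X)$ in the
same way, with similar copies of $\Delta$ in place of $\lambda$-triples.
\end{definition}

\noindent
A set of $N$ elements contains fewer than $N^2$ $\lambda$-triples, since $a$
and $b$ determine $c$. Taking a largest colour class turns an upper bound for
$\chi_\Delta$ on the grid into a lower bound for $F_\Delta(n)$.

\begin{observation}
\label{obs:shape}
If $\Delta$ contains a triangle of shape $\lambda$, then
$\chi_\Delta(X)\le\chi_\lambda(X)\chi_{\bar\lambda}(X)$.
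\end{observation}

\begin{proof}
Every similarity has the form $z\mapsto b+wz$ or $z\mapsto b+w\bar z$ with
$w\ne0$. Hence every copy of $\Delta$ contains a $\lambda$-triple or a
$\bar\lambda$-triple, and we may use the product of the two colourings.
\end{proof}

Our colours are lists of data. To \emph{record} a real quantity $f(x)$
\emph{to precision $\eta$} means to append $\lfloor f(x)/\eta\rfloor$ to the
colour of $x$. Vectors are recorded coordinatewise. On a colour class, the
values of $f$ then differ by less than $\eta$.

Given $d\ge1$, choose $\xi_1,\ldots,\xi_d$ independently according to Haar
measure from the compact group of all homomorphisms $G\to\R/\Z$, and put
$\xi=(\xi_1,\ldots,\xi_d)$. By orthogonality of characters,
\begin{equation}
\label{eq:orthogonality}
  \mathbb E\exp\bigl(2\pi i\,\xi_s(g)\bigr)=0
  \qquad\text{for every } g\in G\setminus\{0\}.
\end{equation}
For $j\ge0$, the $j$th \emph{digit} of $x\in G$ is the representative
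$x_j\in[0,1)^d$ of $\xi(\lambda^jx)$.

\begin{lemma}
\label{lem:carry}
Suppose that the digits $x_0,\ldots,x_k$ are recorded to precision at most
$1/2$. Let $(a,b,c)$ be a monochromatic $\lambda$-triple, and put $w=a-b$ and
$u_j=a_j-b_j$. Then $u_j$ is the representative of $\xi(\lambda^jw)$ in
$[-1/2,1/2)^d$ for $0\le j\le k$, and
\begin{equation}
\label{eq:shift}
  c_j-b_j=u_{j+1}\qquad(0\le j<k).
\end{equation}
\end{lemma}

\begin{proof}
All the differences involved lie in $(-1/2,1/2)^d$, which gives the first
claim. By \eqref{eq:triple}, both sides of \eqref{eq:shift} represent
$\xi(\lambda^{j+1}w)$, so they are equal.
\end{proof}

The next lemma is a form of the random ball partitions used in metric
geometry; see \cite{CCGGP,AndoniIndyk}. Throughout, $\abs{\cdot}$ is the
Euclidean norm.

\begin{lemma}
\label{lem:balls}
Let $Y\subset\R^D$ have at most $N$ points, and let $r,\rho>0$. One can colour
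$Y$ with $\lceil(1+r/\rho)^D\log2N\rceil$ colours and assign to each $y\in Y$
a centre $z(y)$ with $\abs{y-z(y)}\le\rho$, so that any two points of the same
colour at distance at most $r$ have the same centre.
\end{lemma}

\begin{proof}
Fix a box containing the $(\rho+r)$-neighbourhood of $Y$. A \emph{round} is an
infinite sequence of independent uniform points of the box. Let $z(y)$ be the
first term within distance $\rho+r$ of $y$, and call $y$ \emph{captured} if
$\abs{y-z(y)}\le\rho$. This has probability $(1+r/\rho)^{-D}$.

Suppose that $y$ and $y'$ are captured and $\abs{y-y'}\le r$. Then $z(y)$ is
within distance $\rho+r$ of $y'$, so $z(y')$ occurs no later than $z(y)$. By
symmetry, $z(y)=z(y')$.

Perform $\lceil(1+r/\rho)^D\log2N\rceil$ independent rounds. A given point is
never captured with probability at most $1/(2N)$, so with positive probability
every point is captured at least once. Colour each point by the first round
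that captures it, and give it the centre from that round.
\end{proof}

\section{A scheme for thin triangles}
\label{sec:thin}

We regard $\CC^d$ as $\R^{2d}$ with the real inner product $\ip\cdot\cdot$.
Thus $\ip{y}{iy}=0$ for every $y$. By a \emph{complex line} we mean an affine
subspace of complex dimension one.

\begin{proposition}
\label{prop:thin}
Let $\Delta$ be a triangle with smallest angle $\theta$, let
$\tau>\tan\theta$, and let $h\ge1$ and $N\ge3$ be integers. Any set $Y$ of at
most $N$ points in the ball $\abs y\le R$ of $\CC^d$ can be coloured with
\[
  \exp\bigl(4e\tau dh+O(h^2+h\log\log N)\bigr)
\]
colours, so that every monochromatic similar copy of $\Delta$ lying on a
complex line has shortest side at most $2Re^{-h}$. The implied constant
depends only on $\Delta$ and $\tau$.
\end{proposition}

\begin{proof}
Place the shortest side of $\Delta$ at $\{0,1\}$. Every copy of $\Delta$ on a
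complex line can then be written as
\[
  y_1,\qquad y_2=y_1+W,\qquad y_3=y_1+\nu W,
\]
where $\abs W$ is its shortest side and $\nu=s+it$ is fixed up to the sign of
$t$. Put $\kappa=\abs\nu^2-s$. The number $\nu(\bar\nu-1)=\kappa-it$ is
nonzero, and its argument is, up to sign, the angle of $\{0,1,\nu\}$ at $\nu$.
This angle is $\theta\le\pi/3$. Hence
\begin{equation}
\label{eq:angle}
  \kappa>0,\qquad \abs t=\kappa\tan\theta.
\end{equation}
Expanding the squares shows that for every $z\in\CC^d$,
\begin{equation}
\label{eq:bent}
  \kappa\abs W^2=\bigl(\abs{y_3}^2-\abs{y_1}^2\bigr)
  -s\bigl(\abs{y_2}^2-\abs{y_1}^2\bigr)
  -2t\ip{z}{iW}-2t\ip{y_1-z}{iW}.
\end{equation}
For $t=0$ this is the identity behind Behrend's construction.

Fix a scale $r=2Re^{-j}$ with $0\le j<h$. We first exclude the copies with
$r/e<\abs W\le r$. Apply Lemma \ref{lem:balls} with $D=2d$ and
$\rho=r/(2e\tau)$. This uses $O(e^{4e\tau d}\log N)$ colours. Next, record
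\[
  \abs y^2\qquad\text{and}\qquad\ip{z(y)}{iy}
\]
to precision $\eta r^2$, where $\eta>0$ is a constant chosen below. The first
quantity lies in $[0,R^2]$. The second equals $\ip{z(y)-y}{iy}$, so its
absolute value is at most $\rho R$. Since $R/r\le e^h$, recording them
multiplies the number of colours by $O(e^{3h})$.

Suppose that a copy with $r/e<\abs W\le r$ is monochromatic. Then $y_1$ and
$y_2$ have a common centre $z$, and
\[
  \abs{\ip z{iW}}=\abs{\ip{z(y_2)}{iy_2}-\ip{z(y_1)}{iy_1}}<\eta r^2.
\]
By \eqref{eq:angle}, the last term of \eqref{eq:bent} has absolute value at
most
\[
  2\kappa\tan\theta\cdot\rho\abs W
  \le\kappa\,\frac{\tan\theta}{\tau}\abs W^2.
\]
Therefore \eqref{eq:bent} gives
\[
  \kappa\Bigl(1-\frac{\tan\theta}{\tau}\Bigr)\frac{r^2}{e^2}
  \le(1+\abs s+2\abs t)\,\eta r^2,
\]
which is false if $\eta$ is small enough in terms of $\Delta$ and $\tau$.

Every copy in $Y$ has $\abs W\le2R$, so the product of the colourings for the
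$h$ scales has the required property.
\end{proof}

For the grid, ordinary digits suffice.

\begin{theorem}
\label{thm:thin-grid}
If $\Delta$ is a triangle with smallest angle $\theta$, then as $n\to\infty$,
\[
  F_\Delta(n)\ge n^{2-4e\tan\theta-o(1)}.
\]
\end{theorem}

\begin{proof}
We may assume that the grid contains a copy of $\Delta$ for some $n$. Then
$\Delta$ has a shape $\alpha/\beta$ with $\alpha,\beta\in\Zi$. Put
$d=\lceil(\log n)^{2/3}\rceil$ and $M=\lceil n^{1/d}\rceil$. Expand each grid
point as
\[
  x=\sum_{j=0}^{d-1}x^{(j)}M^j,
\]
where the real and imaginary parts of $x^{(j)}$ lie in $\{0,\ldots,M-1\}$, and
let $\Psi(x)=(x^{(0)},\ldots,x^{(d-1)})\in\CC^d$. Fix an integer
$S\ge2(\abs\alpha+\abs\beta)$, and record $\Psi(x)$ to precision $M/S$. This
uses $S^{2d}$ colours.

If $(a,b,c)$ is a monochromatic $(\alpha/\beta)$-triple, the Gaussian integers
\[
  \delta_j=\beta(c^{(j)}-b^{(j)})-\alpha(a^{(j)}-b^{(j)})
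\]
satisfy $\abs{\delta_j}<M$ and $\sum_j\delta_jM^j=0$. Thus $M$ divides
$\delta_0$, so $\delta_0=0$, and by induction every $\delta_j$ vanishes. The
same holds with $\bar\alpha,\bar\beta$ in place of $\alpha,\beta$.
Consequently, $\Psi$ maps every monochromatic copy of $\Delta$ to a copy of
$\Delta$ on a complex line, with all sides of length at least $1$.

Fix $\tau>\tan\theta$. Apply Proposition \ref{prop:thin} to the image of the
grid, with
\[
  R=M\sqrt{2d},\qquad
  h=\lfloor\log2R\rfloor+1=\frac{\log n}{d}+O(\log d).
\]
Since $2Re^{-h}<1$, no monochromatic copy remains. We have
$dh=(1+o(1))\log n$, while $d$, $h^2$ and $h\log\log n$ are $o(\log n)$. Hence
we have used $n^{4e\tau+o(1)}$ colours. Take a largest colour class and let
$\tau$ tend to $\tan\theta$.
\end{proof}

\begin{example}
Let $\Delta$ be the right triangle with legs $1$ and $m$, where $m$ is a
positive integer. Since $4e<11$, we obtain $F_\Delta(n)\ge n^{2-11/m}$ for all
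large $n$. Reduction to a convex equation loses an amount of order $1/\log m$
in the exponent.
\end{example}

Random digits extend the argument to arbitrary point sets. They also allow us
to replace the triangle by any of its algebraic conjugates.

\begin{theorem}
\label{thm:thin-general}
Let $\Delta$ be a triangle with an algebraic shape $\lambda$. Let $\mu\in\CC$
be any conjugate of $\lambda$ over $\Q$, and let $\theta$ be the smallest
angle of $\{0,1,\mu\}$. Then every set $X$ of $N$ points in the plane
satisfies
\[
  \chi_\Delta(X)\le N^{16e\tan\theta+o(1)},
\]
where the error term depends only on $\lambda$ and $N$. In particular,
$\chi_\Delta(X)\le N^{o(1)}$ if $\lambda$ has a real conjugate.
\end{theorem}

\begin{proof}
The numbers $\lambda$ and $\bar\lambda$ have the same conjugates. By
Observation \ref{obs:shape}, it is therefore enough to prove
$\chi_\lambda(X)\le N^{8e\tau+o(1)}$ for each $\tau>\tan\theta$. Write the
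minimal polynomial of $\lambda$ over $\Z$ as
\[
  \sum_{j=0}^mp_jT^j=(T-\mu)\sum_{j=0}^{m-1}q_jT^j.
\]
Use random digits for $G=\CC$ with $d=\lceil(\log N)^{2/3}\rceil$. Record
$x_0,\ldots,x_m$ to precision $1/S$, where $S=2\sum_j\abs{p_j}$, and put
\[
  \Psi(x)=\sum_{j=0}^{m-1}q_jx_j\in\CC^d.
\]

Let $(a,b,c)$ be a monochromatic $\lambda$-triple, and use the notation of
Lemma \ref{lem:carry}. The vector $\sum_jp_ju_j$ lies in $(-1/2,1/2)^d$ and
represents $\xi(\sum_jp_j\lambda^jw)=0$. Hence it vanishes. With
$W=\Psi(a)-\Psi(b)=\sum_{j<m}q_ju_j$, Equation \eqref{eq:shift} gives
\[
  \Psi(c)-\Psi(b)-\mu W=\sum_{j=0}^{m-1}q_j(u_{j+1}-\mu u_j)
  =\sum_{j=0}^mp_ju_j=0.
\]
Thus the image of the triple is $\Psi(b)+\{0,W,\mu W\}$.

We now choose $\xi$ so that $W$ is never too small. For fixed $w\ne0$, the
numbers $w,\lambda w,\ldots,\lambda^{m-1}w$ are linearly independent over
$\Q$. By \eqref{eq:orthogonality}, the representatives $u_0,\ldots,u_{m-1}$ of
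their images under $\xi$ are independent and uniform on $[-1/2,1/2)^d$.
Condition on all of them except $u_{m-1}$. Since
$\abs{q_{m-1}}=\abs{p_m}\ge1$, we get
\[
  \mathbb P\Bigl(\Bigl|\sum_{j<m}q_ju_j\Bigr|\le\delta\Bigr)\le(2\delta)^d.
\]
Take $\delta=N^{-2/d}/2$. There are fewer than $N^2$ triples, so for some
$\xi$ every monochromatic triple has $\abs W>\delta$. Its image is then a copy
of $\{0,1,\mu\}$ on a complex line, with shortest side $\gg_\mu\delta$.

The set $\Psi(X)$ lies in a ball of radius $R=O_\lambda(\sqrt d)$ about the
origin. Proposition \ref{prop:thin}, with a suitable
$h=2(\log N)/d+O_\lambda(\log d)$, excludes all these copies. The total number
of colours is $S^{(m+1)d}N^{8e\tau+o(1)}=N^{8e\tau+o(1)}$.
\end{proof}

\section{The construction for generic shapes}
\label{sec:generic}

The proof of Theorem \ref{thm:thin-general} replaces $\lambda$ by another root
of its minimal polynomial. If $\lambda$ satisfies no small equation, its
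digits behave like those of an indeterminate, and we can substitute real
numbers for it.

\begin{definition}
An endomorphism $\lambda$ of an abelian group is \emph{$k$-generic} if
$P(\lambda)$ is injective for every nonzero polynomial $P\in\Z[T]$ of degree
less than $k$ whose coefficients have absolute value less than $2^k$.
\end{definition}

\noindent
There are fewer than $2^{k(k+1)}$ such polynomials. In a field of
characteristic $0$, or of characteristic at least $2^k$, multiplication by
$\lambda$ is therefore $k$-generic for all but at most $k2^{k(k+1)}$ elements
$\lambda$.

\begin{theorem}
\label{thm:generic}
Let $k\ge16$, and let $\lambda$ be a $k$-generic endomorphism of an abelian
group $G$. Then every set $X\subseteq G$ of $N$ elements satisfies
\[
  \chi_\lambda(X)\le2^{28k^2}N^{200/k}.
\]
\end{theorem}

\begin{proof}
Assume $N\ge2$, and put
\[
  d=\Bigl\lceil\frac{8\log_2N}{k^2}\Bigr\rceil,\qquad \eta=2^{-12k}.
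\]
Using the random digits of $x\in X$, form the vector-valued polynomial
\[
  \Phi_x(t)=\sum_{j=0}^{k-1}x_jt^j.
\]
For real $t$, the function $\abs{\Phi_x(t)}^2$ is a polynomial with $2k-1$
coefficients, each in $[0,kd)$. Record these coefficients to precision
$\eta d$, the outer digits $x_0,x_k$ to precision $\eta$, and the inner digits
$x_1,\ldots,x_{k-1}$ to precision $1/2$. The number of colours is at most
\[
  (k/\eta)^{2k-1}\,\eta^{-2d}\,2^{(k-1)d}
  \le2^{26k^2+25kd}\le2^{28k^2}N^{200/k}.
\]
It remains to show that a fixed $\lambda$-triple is monochromatic with
probability at most $N^{-2}$.

Suppose that $(a,b,c)$ is monochromatic, and use the notation of Lemma
\ref{lem:carry}. We claim that
\begin{equation}
\label{eq:small}
  \sum_{j=1}^k\abs{u_j}^2\le\frac{kd}{8\cdot4^k}.
\end{equation}
Thus the inner digits agree to high accuracy, although they were recorded
only roughly. By \eqref{eq:shift},
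\[
  V(t):=\Phi_c(t)-\Phi_b(t)=\sum_{j=0}^{k-1}u_{j+1}t^j,
\]
and hence
\[
  (1-t)\Phi_b(t)+t\Phi_c(t)=\Phi_a(t)-E(t),\qquad E(t)=u_0-u_kt^k.
\]
Let $0\le t\le1$. Then $\abs{E(t)}\le2\eta\sqrt d$ and
$\abs{\Phi_a(t)}\le k\sqrt d$. Moreover, the squared norms of
$\Phi_a(t),\Phi_b(t),\Phi_c(t)$ differ by at most $2k\eta d$. It follows that
\begin{align*}
  t(1-t)\abs{V(t)}^2
  &=(1-t)\abs{\Phi_b(t)}^2+t\abs{\Phi_c(t)}^2-\abs{\Phi_a(t)-E(t)}^2\\
  &\le2k\eta d+2\abs{\Phi_a(t)}\abs{E(t)}\le6k\eta d.
\end{align*}
In particular, $\abs{V(t)}^2\le32k\eta d$ for $1/4\le t\le3/4$.

Interpolate $V$ at the nodes $1/4+\ell/(2k)$, where $0\le\ell<k$. Every
coefficient of the $\ell$th Lagrange basis polynomial has absolute value at
most
\[
  \frac{2^{k-1}(2k)^{k-1}}{\ell!\,(k-1-\ell)!}.
\]
These bounds sum to $(8k)^{k-1}/(k-1)!\le(8e)^k\le22^k$. Since $u_1,\ldots,u_k$
are the coefficients of $V$, we obtain
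\[
  \sum_{j=1}^k\abs{u_j}^2\le32k^2\,484^k\,\eta d.
\]
This implies \eqref{eq:small}, because $256k\le2^k$ and $8\cdot484<2^{12}$.

Put $M=2^k$. By \eqref{eq:small}, at least half of the $kd$ elements
\[
  \xi_s(\lambda^jw)\in\R/\Z\qquad(1\le j\le k,\ 1\le s\le d)
\]
lie within $1/(2M)$ of zero. To bound the probability of this event, consider
the normalized Fej\'er kernel
\[
  f(y)=\Bigl|\frac1M\sum_{\ell=0}^{M-1}\exp(2\pi i\ell y)\Bigr|^2.
\]
It is a nonnegative trigonometric polynomial of degree less than $M$ with
constant term $1/M$, and $f(y)\ge4/\pi^2$ for $\abs y\le1/(2M)$. Since
$\lambda$ is $k$-generic, it is injective, and $\sum_{j=1}^kn_j\lambda^jw\ne0$
whenever the integers $n_j$ satisfy $\abs{n_j}<M$ and are not all zero.
Expanding the product and using \eqref{eq:orthogonality}, we find
\[
  \mathbb E\prod_{(j,s)\in I}f\bigl(\xi_s(\lambda^jw)\bigr)=M^{-\abs I}
\]
for every set $I$ of index pairs. Hence all the elements indexed by $I$ lie
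within $1/(2M)$ of zero with probability at most $(\pi^2/(4M))^{\abs I}$.
Summing over the sets with $\abs I\ge kd/2$ shows that the triple is
monochromatic with probability at most
\[
  2^{kd}\Bigl(\frac{\pi^2}{4M}\Bigr)^{kd/2}
  =\Bigl(\frac{\pi^2}{2^k}\Bigr)^{kd/2}\le2^{-k^2d/4}\le N^{-2}.
\]
Thus some choice of $\xi$ leaves no monochromatic $\lambda$-triple.
\end{proof}

Applied to $G=\CC$, this gives the finiteness theorem.

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there are a constant $C_\eps$ and a finite list of planar
configurations with the following property. If a finite configuration $\Delta$
of at least three points is not similar to a member of the list, then every
set of $N$ points in the plane can be partitioned into at most $C_\eps N^\eps$
classes with no similar copy of $\Delta$. In particular,
\[
  F_\Delta(n)\ge C_\eps^{-1}n^{2-2\eps}\qquad\text{for every } n\ge1.
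\]
\end{theorem}

\begin{proof}
Put $k=\max\{16,\lceil400/\eps\rceil\}$, and let $\mathcal E$ be the set of
complex numbers that are not $k$-generic. It is finite, it is closed under
complex conjugation, and it contains $0$ and $1$. Our list consists of the
subsets of $\mathcal E$.

After a similarity we may assume that $0,1\in\Delta$. Since $\Delta$ is not on
the list, it contains a point $\lambda\notin\mathcal E$. Both $\lambda$ and
$\bar\lambda$ are $k$-generic. Observation \ref{obs:shape} and Theorem
\ref{thm:generic} give $\chi_\Delta(X)\le2^{56k^2}N^{400/k}$ for every set $X$
of $N$ points.
\end{proof}

\begin{example}
A transcendental number is $k$-generic for every $k$. Taking $k$ of order
$(\log N)^{1/3}$ shows that if $\Delta$ has a transcendental shape, then any
$N$ points in the plane include
\[
  N\exp\bigl(-O((\log N)^{2/3})\bigr)
\]
points with no similar copy of $\Delta$. This covers the triangles left out of
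Theorem \ref{thm:thin-general}. The same choice of $k$ works in $\F_p$. For
all but $\exp(O((\log p)^{2/3}))$ values of $\lambda\in\F_p$, there is a
subset of $\F_p$ of size $p\exp(-O((\log p)^{2/3}))$ that contains no
$x,\,x+y,\,x+\lambda y$ with $y\ne0$.
\end{example}

\begin{remark}
\label{rem:sharp}
The exponent $200/k$ in Theorem \ref{thm:generic} is best possible apart from
the constant. We use the tricoloured form \cite{BCCGNSU} of the
Ellenberg--Gijswijt theorem \cite{EllenbergGijswijt}: if $L$ triples
$(f_j,g_j,h_j)$ of vectors in $\F_p^m$ satisfy $f_j+g_{j'}+h_{j''}=0$ exactly
when $j=j'=j''$, then $L\le3(0.95p)^m$.

Choose a prime $p$ with $2^k<p<2^{k+1}$. Multiplication by $T$ is $k$-generic
on $\F_p[T]$. Let $X$ consist of the $N=p^m$ polynomials of degree less than
$m$. If $A\subseteq X$ contains no $T$-triple, the theorem applies in dimension
$m+1$ to the triples $(Tx,(1-T)x,-x)$ with $x\in A$. Hence
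\[
  \chi_T(X)\ge\frac{0.95^{-m}}{3p}\ge\frac{N^{1/(15k)}}{3p}.
\]
\end{remark}

\section{Concluding remarks}

By Theorem \ref{thm:main}, there are lattice triangles arbitrarily close in
shape to the isosceles right triangle whose exponents are arbitrarily close to
$2$. A bound $F(n)\ll n^{2-c}$, if true, must therefore depend on the exact
relation $i^2=-1$.

Such a bound would also have an arithmetic consequence. Suppose that
$Q=(Q_1,\ldots,Q_r)$ is a system of quadratic forms in $m$ variables over
$\Zi$ with no common nontrivial zero. Since
\[
  Q(x+iw)-Q(x)-i\bigl(Q(x+w)-Q(x)\bigr)=-(1+i)Q(w),
\]
the graph of $Q$ contains no $i$-triple, much as in Ruzsa's parabola
construction \cite{Ruzsa}. Let the real and imaginary parts of the coordinates
of $x$ range over $\{0,\ldots,M-1\}$. Read $(x,Q(x))$ as the digits of a
Gaussian integer, with $m$ radices $CM$ followed by $r$ radices $CM^2$. If the
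integer $C$ is large in terms of $Q$, this encoding is injective and
\eqref{eq:triple} has no carries. Every isosceles right triangle is an
$i$-triple in a suitable order, so
\[
  F(n)\gg_Q n^{2m/(m+2r)}.
\]
Thus $F(n)\ll n^{2-c}$ would imply that any $r$ quadratic forms over $\Q(i)$
in at least $4r/c$ variables have a common nontrivial zero. The classical
bound of Leep \cite{Leep} for this problem is quadratic in $r$.

Theorems \ref{thm:thin-general} and \ref{thm:generic} give subsets of size
$N^{1-o(1)}$ whenever the shape is transcendental or has a real conjugate. We
conjecture that these are the only such shapes. This would mean that every
noncollinear lattice triangle has exponent strictly below $2$.

\end{document}
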